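# Global Master-Slave Synchronization of Chaotic Systems with One Coupling Term

Claude

*Autonomous unpublished manuscript*

## Abstract

Lerescu, Constandache, Oancea and Grosu showed that one coupling term gives local synchronization of Sprott's systems with a single nonlinearity in a single variable. We remove both the restriction on the nonlinearity and the restriction to nearby initial states. For any smooth strict-feedback system of order $n\ge2$, one term coupling the first variable into the last equation can give global exponential synchronization if and only if the mean divergence $\delta$ of the master is negative. The supremum of the attainable rates is $-\delta/n$. We also give an explicit, globally synchronizing one-term coupling for each of Sprott's 19 systems. Only one coordinate is transmitted. The master must be bounded and, for systems D and O, have negative mean divergence.

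## 1. Introduction

Master-slave synchronization of chaos has been studied since the work of Pecora and Carroll [1]. A practical coupling should transmit few variables, act on few equations and work from any initial state.

The open-plus-closed-loop (OPCL) method [2] gives a coupling for any system. Lerescu et al. [3] applied it to the 19 flows A–S of Sprott [4]. They obtained one term for the ten flows whose only nonlinearity is a square, and two to five terms for the others. These results are local. A global result is claimed for system A, but its error equation (18) in [3] has the stationary solutions $(0,0,c)$, so the error need not vanish.

Other methods use more signals or more points of injection. Active control of Sprott's collection [5] acts on several equations. Backstepping for strict-feedback systems [6] acts on one equation but uses the whole master state. Observer designs [7,8] need a special form of the nonlinearity or transmit a nonlinear function of the state. High-gain observers [9] use one variable but inject it into every equation.

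Our main tool is a periodic coefficient. Vibrational control stabilizes equilibria under a negative-trace condition, with freedom to vibrate several matrix entries [10]. Brockett [11] asked when a time-dependent output gain stabilizes a constant linear system. Leonov [12] and Moreau and Aeyels [13] gave conditions using high-frequency gains. Fast modulation of the coupling of two Chua circuits was studied in [14].

Here we obtain global synchronization with one term, one driven equation and one transmitted coordinate. To our knowledge, the sharp criterion of Theorem 1 and the global one-term results for the nine systems left over in [3] are new. Section 2 develops the general method. Section 3 treats Sprott's systems, whose couplings are collected in Table I. Section 4 concludes.

## 2. One-Term Method of Synchronization

Let the master $\dot{\mathbf X}=\mathbf F(\mathbf X)$ move in a compact forward-invariant set $\Lambda\subset\{|\mathbf X|\le R\}$. The slave is $\dot{\mathbf x}=\mathbf F(\mathbf x)$ with the term

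$$k(t,\mathbf x,X_j)\,(x_j-X_j)\tag{1}$$

added to equation $i$. Both $\mathbf F$ and $k$ are smooth. Put $\mathbf e=\mathbf x-\mathbf X$. The coupling *synchronizes globally at rate* $\mu>0$ if for every $r$ there is $C_r$ such that

$$|\mathbf e(t)|\le C_r\exp(-\mu(t-t_0))\,|\mathbf e(t_0)|\tag{2}$$

for all $t\ge t_0$, $\mathbf X(t_0)\in\Lambda$ and $|\mathbf x(t_0)|\le r$. The mean divergence is

$$\delta=\lim_{t\to\infty}\ \max_{\mathbf X(0)\in\Lambda}\frac1t\int_0^t\operatorname{div}\mathbf F(\mathbf X(s))\,ds .\tag{3}$$

The limit exists by subadditivity.

A *strict-feedback system* has $F_m=f_m(x_1,\dots,x_m)+g_m(x_1,\dots,x_m)x_{m+1}$ for $m<n$, with $g_m$ nowhere zero. The function $F_n$ is arbitrary.

**Theorem 1.** *Consider a strict-feedback system of order $n\ge2$, with $i=n$ and $j=1$. For every $0<\mu<-\delta/n$ there is a time-periodic coefficient $k$ that synchronizes globally at rate $\mu$. No coefficient gives a rate $\mu>-\delta/n$.*

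The variable $x_1$ and its first $n-1$ derivatives are global coordinates. Passing to them preserves $\delta$ and multiplies $k$ by $g_1\cdots g_{n-1}$. So we may assume that the system is

$$\dot x_1=x_2,\quad\dots,\quad\dot x_{n-1}=x_n,\quad\dot x_n=f(\mathbf x).\tag{4}$$

Time dependence is needed in general. For $n=3$, $f=x_2-x_3$ and $\Lambda=\{0\}$ we have $\delta=-1$, but $s^3+s^2-s-k$ is never Hurwitz.

Let $N$ be the matrix with ones just above the diagonal. Let $B$ and $E$ have a single entry 1, at $(n,1)$ and $(n,n)$ respectively, and let $\mathbf b$ be the last unit vector. Derivatives of norms are upper right derivatives. Constants $C$ do not depend on the trajectory or on the large parameter ($\omega$ or $\lambda$).

### 2.1. Three lemmas

**Lemma 1.** *There is a smooth 1-periodic function $q$ such that, for every constant $c$, all solutions of $\dot{\mathbf v}=(N+q(t)B)\mathbf v+c\,\mathbf b$ are 1-periodic.*

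*Proof.* Let $G$ be the connected group whose Lie algebra is generated by $N$ and $B$. A nonzero complex subspace invariant under $N$ contains the first unit vector. If it is also invariant under $B$, it contains $\mathbf b$ and hence everything. The algebra is thus irreducible and traceless, so it is semisimple. An irreducible complex semisimple matrix algebra normalized by a transvection, here $I+B$, is $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$ [15, Theorem 1.4]. In the second case the invariant form is unique up to a factor and can be taken real. So $G$ is $SL(n,\mathbb R)$ or a real symplectic group.

Let $\Sigma\subset G$ consist of the transition matrices of $\dot{\mathbf v}=(N+qB)\mathbf v$ over $[0,T]$, for all $T>0$ and all smooth $q$ supported inside $(0,T)$. By concatenation, $\Sigma$ is a semigroup. Narrow pulses of area $c$ give matrices tending to $I+cB$, locally uniformly in $c$.

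By Krener's accessibility theorem [16], some finite product of factors $\exp(t_mN)$, $t_m>0$, and $I+c_mB$ has rank $\dim G$ at some value of its parameters. Replace the factors $I+c_mB$ by narrow pulses. Stability of the Brouwer degree shows that $\Sigma$ has interior points.

We use the following theorem of San Martin and Tonelli [17], also stated in [18, Section 2]. A proper subsemigroup of $G$ with interior points leaves invariant a compact set $\mathcal C$ with interior points, lying in an open Bruhat cell of some minimal flag manifold. For our groups this manifold consists of the $d$-planes, $0<d<n$, which are isotropic in the symplectic case. The cell consists of the planes transversal to a fixed $(n-d)$-plane. Thus some linear form $\ell$ is nonzero on the $d$-vector of every plane in $\mathcal C$.

Suppose that $\overline\Sigma\ne G$, and take such a set $\mathcal C$ for $\overline\Sigma$. Choose a plane in $\mathcal C$ that neither contains $\mathbf b$ nor lies in $\{v_1=0\}$; both conditions are generic. Its image under $I+cB$ has $d$-vector $\alpha+c\beta$ with $\beta\ne0$. Letting $c\to\infty$ shows that the plane of $\beta$ is in $\mathcal C$, so $\ell(\beta)\ne0$. Then $\ell(\alpha+c\beta)=0$ for some $c$, a contradiction. Hence $\Sigma$ is dense. It therefore meets $g(\operatorname{int}\Sigma)^{-1}$ for every $g\in G$, which gives $\Sigma=G$.

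Now add the forcing $\mathbf b$, so that each $q$ defines an affine map (compare [19]). Let $\Gamma=\{\pm I\}$ for even $n$. For odd $n$, let $\Gamma$ be the group of diagonal sign matrices of determinant 1. In both cases $\Gamma\subset G$ and the elements of $\Gamma$ sum to zero.

For each $g\in\Gamma\setminus\{I\}$ choose an attainable affine map $A_g$ with linear part $g$. Then $A_g^2$ is a translation by some $\tau_g$. The product $A$ of all these translations is the translation by $\tau=\sum\tau_g$. The map $A_gAA_g$ is the translation by $\tau_g+g\tau$. The product of these maps is the translation by $\tau+\sum_{g\ne I}g\tau=0$. Extend the corresponding $q$ periodically and rescale time. ∎

For $\omega\ge1$ put $D=\operatorname{diag}(\omega^{n-1},\dots,\omega,1)$, $\|\mathbf v\|=|D\mathbf v|$ and $Q(t)=\omega^nq(\omega t)$.

**Lemma 2.** *Suppose that the fundamental matrix $\Psi$ of $N+qB$ and its inverse are bounded. Let $a(t)$ and its first $n-1$ derivatives be bounded. For large $\omega$ there is a matrix $S(t)$ with $C_0^{-1}\|\mathbf v\|\le|S\mathbf v|\le C_0\|\mathbf v\|$ such that, along*

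$$\dot{\mathbf v}=(N+QB+aE)\mathbf v+\mathbf w,$$

*the function $V=|S\mathbf v|$ satisfies*

$$\dot V\le\Big(\frac an+\frac C\omega\Big)V+C_0\|\mathbf w\|.\tag{5}$$

*Here $C_0$ depends only on $q$, and $C$ only on $q$ and the bounds for $a$.*

*Proof.* Let $\rho=\exp(-\frac1n\int a)$. Let $T$ be the lower triangular matrix with entries $T_{ml}=\binom{m-1}{l-1}\rho^{(m-l)}/\rho$. For $\mathbf w=0$, the vector $\rho T\mathbf v$ consists of $\rho v_1$ and its first $n-1$ derivatives. In $(\rho v_1)^{(n)}$ the terms containing $v_1^{(n-1)}$ cancel. Hence, for any $\mathbf w$,

$$\frac{d}{dt}(T\mathbf v)=\Big(N+QB+\frac anI+P\Big)T\mathbf v+T\mathbf w,$$

where $P$ is strictly lower triangular and bounded independently of $\omega$. We have

$$D(N+QB)D^{-1}=\omega\big(N+q(\omega t)B\big),\quad DPD^{-1}=O(1/\omega),\quad DTD^{-1}=I+O(1/\omega).$$

So $S=\Psi(\omega t)^{-1}DT$ has the stated properties. ∎

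**Lemma 3.** *Let $\mathbf e=(e_1,\dot e_1,\dots,e_1^{(n-1)})$ satisfy $|\mathbf e|\ge c>0$ and $|\dot{\mathbf e}|\le L$ on an interval of length at most 1. As $\eta\to0$, the measure of $\{|e_1|<\eta\}$ tends to zero, uniformly for fixed $c$ and $L$.*

*Proof.* Put $c'=c/(2\sqrt n)$ and cut the interval into at most $1+L/c'$ pieces of length at most $c'/L$. On each piece, $|e_1^{(m)}|\ge c'$ for some $m<n$. If $m=0$, the piece contributes nothing for small $\eta$.

Otherwise suppose that it contributes more than $ms$. Then the set contains $m+1$ points of this piece at mutual distances at least $s$. Their $m$-th divided difference gives $c'/m!\le(m+1)\eta/s^m$. So the contribution is $O(\eta^{1/m})$. ∎

### 2.2. Proof of Theorem 1

*The bound on the rate.* For $i\ne j$, the linearized error equation has trace $\operatorname{div}\mathbf F(\mathbf X)$, whatever $k$ is. By (2), its transition matrix has norm at most $C\exp(-\mu t)$. Liouville's formula gives $\delta\le-n\mu$.

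*Local synchronization.* Fix $0<\mu<-\delta/n$, take $q$ from Lemma 1, and first let $k=Q$. The error satisfies the equation of Lemma 2 with $a=\partial_nf(\mathbf X)=\operatorname{div}\mathbf F(\mathbf X)$ and $\mathbf w=(f(\mathbf x)-f(\mathbf X)-ae_n)\mathbf b$. For $\|\mathbf e\|\le1$ we have $\|\mathbf w\|\le C(\omega^{-1}+\|\mathbf e\|)\|\mathbf e\|$.

By (3) and (5) there are $r_0,C_1>0$, independent of large $\omega$, with $C_1r_0\le1$ and

$$\|\mathbf e(s)\|\le r_0\ \Longrightarrow\ \|\mathbf e(t)\|\le C_1\exp(-\mu(t-s))\|\mathbf e(s)\|\quad(t\ge s).\tag{6}$$

*The full coefficient.* Put $h(\mathbf x)=f(\mathbf x)+nx_n$. Let $0\le\chi\le1$ be smooth, equal to 1 on $[-\frac12,\frac12]$ and to 0 outside $(-1,1)$. We take

$$k=Q(t)-\theta(t,\mathbf x)\,h(\mathbf x)\,\frac{1-\chi(e_1/\eta(\mathbf x))}{e_1},\tag{7}$$

where the smooth functions $\eta>0$ and $0\le\theta\le1$ are chosen below. The second term vanishes near $e_1=0$, so $k$ is smooth. Where $\theta=1$,

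$$\dot e_n=Qe_1-ne_n-h(\mathbf X)+\chi h(\mathbf x).$$

Let $\mathbf p$ be a periodic solution from Lemma 1 with $c=1$, and set

$$\mathbf v=\mathbf e+\omega^{-1}h(\mathbf X)D^{-1}\mathbf p(\omega t).$$

This cancels the forcing $-h(\mathbf X)$. Indeed, $\mathbf v$ satisfies the equation of Lemma 2 with $a=-n$ and $\|\mathbf w\|\le\chi|h(\mathbf x)|+C/\omega$.

Put $\gamma=r_0/(18C_0)$ and $V=|S\mathbf v|$. We fix $\omega$ so large that

$$C_0^{-1}\|\mathbf e\|-\gamma\le V\le C_0\|\mathbf e\|+\gamma\tag{8}$$

and, where $\theta=1$,

$$\dot V\le-V/2+\gamma+C_0\chi|h(\mathbf x)|.\tag{9}$$

*Choice of $\eta$.* For integers $m\ge7$, consider the band $(m-1)\gamma\le V\le(m+3)\gamma$. Let $U_m$ be the set of points $\mathbf x$ that lie in this band for some $t$ and some $\mathbf X\in\Lambda$. By (8), each $U_m$ is bounded, and a bounded set meets only finitely many of them.

In a given band, $|\mathbf e|$ has a positive lower bound, while $|\dot{\mathbf e}|$ and $|h|$ have upper bounds independent of $\eta$ and $\theta$. Lemma 3 gives $\eta_m>0$ such that, if $\eta\le\eta_m$ on $U_m$, then $\int C_0\chi|h|\,dt\le\gamma$ over any interval of length at most 1 spent in the band. Choose a smooth positive $\eta$ satisfying all these inequalities.

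Suppose that $V(s)=u\ge7\gamma$. As long as $\theta=1$, $t\le s+1$ and $u-\gamma\le V\le u+2\gamma$, inequality (9) gives $V(t)\le u+\gamma-2\gamma(t-s)$. This proves:

(P) While $\theta=1$, the function $V$ falls from any value $u\ge7\gamma$ to $u-\gamma$ within unit time, and meanwhile does not exceed $u+\gamma$.

*Choice of $\theta$.* Let $\theta=1$ for $|\mathbf x|\ge R+2$. Choose $V_1\ge7\gamma$ such that $V\ge V_1-\gamma$ implies $|\mathbf x|\ge R+2$. By (P), every solution is bounded. After a time $V(t_0)/\gamma+1$ it satisfies $V\le V_1+\gamma$ permanently.

Each period of $\theta$ has four parts.

1. For a time $V_1/\gamma+2$, let $\theta\equiv1$. By (P), a solution entering with $V\le V_1+\gamma$ ends with $V\le8\gamma$. By (8), this gives $\|\mathbf e\|\le r_0/2$.
2. Lower $\theta$ to zero on $|\mathbf x|\le R+1$, so quickly that $\|\mathbf e\|\le r_0$ still holds. This is possible because $\dot{\mathbf e}$ is bounded there independently of $\theta$.
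3. Keep $\theta=0$ on that ball for a time $T$ with $\exp(-\mu T)\le\frac12\min_{|\mathbf x|\le R+1}\eta$.
4. Return $\theta$ to 1, making the total period a multiple of $1/\omega$.

From the beginning of part 3, follow the solution with $k=Q$. By (6), it stays in $|\mathbf x|\le R+1$, and it has $|e_1|\le\eta/2$ at all times after part 3. The second term of (7) therefore vanishes along it. By uniqueness it is the actual solution, and it decays at rate $\mu$.

Before this moment, solutions with $|\mathbf x(t_0)|\le r$ spend a uniformly bounded time in a bounded set. Gronwall's inequality gives $|\mathbf e(t)|\le C_r|\mathbf e(t_0)|$ there. This proves (2). ∎

## 3. Applications

For Sprott's systems the coefficient can be made explicit, without Lemma 1. We write $(X,Y,Z)$ for the master and $(x,y,z)$ for the slave.

**Theorem 2.** *Let $\Lambda$ be a compact forward-invariant set of one of the systems A–S. For D and O assume $\delta<0$. Then the coupling in Table I synchronizes globally at a positive rate. For D, G, O and R, suitable parameters give any rate below $-\delta/3$.*

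We write $u\simeq v$ when $u-v$ is the time derivative of a uniformly bounded function.

### 3.1. Systems R, G, O and D

We first show that $q(t)=\frac15\cos t$ satisfies the hypothesis of Lemma 2 for $n=3$. If $v'''=qv$ and $w'''=-qw$, then $vw''-v'w'+v''w$ is constant. Since $-q$ is a translate of $q$, the spectrum of the monodromy matrix is invariant under inversion. Its determinant is 1, so its characteristic polynomial is $(s-1)(s^2-(\tau-1)s+1)$, where $\tau$ is its trace.

The Picard series gives

$$\tau=3+\sum_{m\ge1}5^{-m}\int_{0<t_1<\dots<t_m<2\pi}\ \prod_{l=1}^m\frac{s_l^2\cos t_l}{2}\,dt_1\cdots dt_m,$$

where $s_l$ are the gaps between the points $t_l$ on a circle of length $2\pi$. The first integral is zero. The second is

$$\frac\pi8\int_0^{2\pi}s^2(2\pi-s)^2\cos s\,ds=-6\pi^2.$$

Replacing the cosines by 1 bounds the $m$-th integral by $3(2\pi)^{3m}/(3m)!$. Since $(2\pi)^3/5<50$,

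$$\Big|\tau-3+\frac{6\pi^2}{25}\Big|\le3\sum_{m\ge3}\frac{50^m}{(3m)!}<1.1 .$$

Thus $-1<\tau<3$. The multipliers are distinct and have modulus 1, so $\Psi$ and $\Psi^{-1}$ are bounded. From now on $Q=\frac15\omega^3\cos\omega t$.

For system R, the slave is

$$\dot x=0.9-y,\qquad\dot y=0.4+z,\qquad\dot z=xy-z-(Q+y)(x-X).\tag{10}$$

With $e=x-X$ we have $e_2=-\dot e$, $e_3=-\ddot e$ and $\dot e_3=Xe_2-e_3-Qe$. The same elimination works for G and O. The exact error equations are

$$\begin{aligned}
\text{R:}\quad&\dddot e=-\ddot e+X\dot e+Qe,\\
\text{G:}\quad&\dddot e=-0.6\ddot e+(X-0.6)\dot e+(Q-1-0.4X)e,\\
\text{O:}\quad&\dddot e=X\ddot e-1.7\dot e+(Q-1-X)e.
\end{aligned}\tag{11}$$

In each case the coefficient of $\ddot e$ is $\operatorname{div}\mathbf F(\mathbf X)$. Lemma 2 applies to $\mathbf v=(e,\dot e,\ddot e)$ with $\|\mathbf w\|\le C\|\mathbf v\|/\omega$, for errors of any size. This gives every rate below $-\delta/3$.

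For D, put $\sigma=\eta^2/(\eta^2+e^2)$, where $\eta>0$ is now a constant. The coupling $k=-Q-z-3y^2e/(\eta^2+e^2)$ gives

$$\dddot e=X\ddot e-\dot e+(Q+X)e-3\sigma\dot e^2+6\sigma Y\dot e+3(1-\sigma)Y^2 .$$

Let $\psi=3\eta\arctan(e/\eta)$, so that $\dot\psi=3\sigma\dot e$ and $|\psi|<5\eta$. In the variables $\mathbf v=(e,\dot e,\ddot e+\psi\dot e)$ the term with $\dot e^2$ cancels. Since $1-\sigma\le|e|/(2\eta)$, Lemma 2 applies with $a=X$ and

$$\mathbf w=\big(0,\,-\psi v_2,\,\psi v_3+O_\eta(|v_1|+|v_2|)\big),\qquad\|\mathbf w\|\le(5\eta+C_\eta/\omega)\|\mathbf v\|.$$

Taking $\eta$ small and then $\omega$ large again gives every rate below $-\delta/3$.

For both O and D the divergence is $X$, and the condition $\delta<0$ has a geometric meaning. For O,

$$X+X^2+Y^2=\frac d{dt}(Z-2.7X+XY).$$

The function $X^2+Y^2$ vanishes on a time interval only at the origin. By compactness, $\delta<0$ exactly when $0\notin\Lambda$. For D we have $X\simeq-Z$, so $\delta<0$ whenever $\Lambda\subset\{Z>0\}$.

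Some condition on D is unavoidable. At the origin the third row of its Jacobian vanishes, which forces $i=3$. The choices $j=1,2$ leave the trace zero, and $j=3$ leaves an undamped oscillation of $(e_1,e_2)$. So no one-term coupling satisfies (2) for D if $0\in\Lambda$.

### 3.2. System K

We use a standard averaging fact. Suppose that $A(t)$ and $P(t)$ have fixed bounds and that $\dot{\mathbf v}=A\mathbf v$ is uniformly exponentially stable. Then so is $\dot{\mathbf v}=(A+P)\mathbf v$, provided the integrals of $P$ over intervals of length at most 1 are small enough. Indeed, integration by parts in the variation-of-constants formula shows that the two transition matrices are close over any fixed time.

Let $\varphi=1+\beta\cos\omega t$ with $0<\beta<1$. Add $k(y-Y)$ to the first equation, where

$$k=\frac{\ddot\varphi-2}{\varphi}-(Y-1)\Big(1+\frac{\dot\varphi}{\varphi}\Big)-x .\tag{12}$$

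Put $w=e_2/\varphi$, $p=\varphi\dot e_2-\dot\varphi e_2$ and $\zeta=e_3-e_2$. The error equations are exactly

$$\dot w=\varphi^{-2}p,\qquad\dot p=(Y-1)p-\varphi(\zeta+2w),\qquad\dot\zeta=0.3\zeta+1.3\varphi w.$$

For fixed $\beta$ and large $\omega$, it suffices to prove stability with $\varphi$ and $\varphi^{-2}$ replaced by their means, $1$ and $(1-\beta^2)^{-3/2}$. Set $\Omega^2=2(1-\beta^2)^{-3/2}$, $s=\zeta+2w$ and $r=\Omega p$. The averaged system is

$$\dot s=\Omega r+0.65s-0.35\zeta,\qquad\dot r=-\Omega s+(Y-1)r,\qquad\dot\zeta=0.65s-0.35\zeta .$$

Pass to the frame rotating with frequency $\Omega$ in the $(s,r)$ plane. The matrix becomes

$$\operatorname{diag}\Big(\frac{Y-0.35}2,\ \frac{Y-0.35}2,\ -0.35\Big)$$

plus bounded oscillating terms. Their integrals over intervals of length at most 1 are $O(1/\Omega)$, because $\dot Y$ is bounded. The master satisfies

$$Y+0.3Y^2=\frac d{dt}\big(0.3X+Z-Y-0.15Y^2\big),$$

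so the integrals of $Y$ are uniformly bounded above. Hence the diagonal system is uniformly exponentially stable. Taking $\beta$ close to 1 and then $\omega$ large proves the claim.

### 3.3. Systems B, C and E

These systems have the form $\dot x=yz$, $\dot y=g(x)-y$, $\dot z=h(x,y)$. We add $-\lambda(\lambda^2+z^2+e_1^2)e_1$ to the first equation. With $\kappa=\lambda(\lambda^2+z^2)$,

$$\dot e_1=-\kappa e_1-\lambda e_1^3+ze_2+Ye_3,\qquad\dot e_2=-e_2+g(x)-g(X).\tag{13}$$

We have

$$|ze_1e_2|\le z^2e_1^2+\frac{e_2^2}4,\qquad|Ye_1e_3|\le\frac{\kappa e_1^2}4+\frac C\lambda,\qquad|e_2(g(x)-g(X))|\le\frac{e_2^2}4+C(e_1^2+e_1^4).$$

For large $\lambda$, the function $W=e_1^2+e_2^2$ therefore satisfies $\dot W\le-W+C/\lambda$. So $x$, $y$ and $\dot z$ are bounded, and the slave exists for all future time. Put $\varepsilon=\lambda^{-1/2}$. After a time that is uniform on bounded sets of initial states, $e_1$, $e_2$ and $\dot\kappa/\kappa$ are all $O(\varepsilon)$.

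Let $P$ solve $\dot P=-P+g'(X)Y$ with $P(t_0)=0$. It is uniformly bounded. Put

$$\alpha=\kappa e_1-Ye_3,\qquad\beta=\kappa e_2-Pe_3,\qquad\nu=|\alpha|+|\beta|+|e_3|.$$

After the transient, the error equations give

$$\begin{aligned}
\dot\alpha&=\kappa\,[-\alpha+O(\varepsilon\nu)],\\
\dot\beta&=-\beta+g'(X)\alpha+O(\varepsilon\nu),\\
\kappa\dot e_3&=me_3+O(|\alpha|+|\beta|+\varepsilon\nu),
\end{aligned}\tag{14}$$

where $m=h_x(X,Y)Y+h_y(X,Y)P$. For B and C we have $X=\dot Y+Y$, and for E we have $X^2=\dot Y+Y$. Hence

$$\text{B: }m=-Y^2-XP\simeq-2YP\simeq-2P^2,\qquad\text{C: }m=-2XY\simeq-2Y^2,\qquad\text{E: }m=-4Y\simeq-4X^2 .$$

If the square on the right vanishes on an interval, then $X=0$ and $\dot Z=1$ there. Such an interval has length at most $2R$. By compactness there are $T,c>0$ such that

$$\bar m(t)=\frac1T\int_t^{t+T}m(s)\,ds\le-c .$$

The function $M(t)=-\frac1T\int_0^T\!\int_t^{t+u}m(s)\,ds\,du$ is bounded, and $\dot M=m-\bar m$. So $\zeta=(1-M/\kappa)e_3$ satisfies

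$$\kappa\dot\zeta=\bar m\zeta+O(|\alpha|+|\beta|+\varepsilon\nu).$$

Take the Liapunov function $U=\max(|\zeta|,L|\beta|,L^2|\alpha|)$. When one of the three entries attains the maximum, its derivative is at most, respectively,

$$\kappa^{-1}(-c+C/L+C\varepsilon)U,\qquad(-1+C/L+CL\varepsilon)U,\qquad\kappa(-1+CL^2\varepsilon)U.$$

Choose $L$ large and then $\lambda$ large. Then $\dot U\le-c'U/\kappa$ with $c'>0$. Thus $e_3$ and $\kappa$ are bounded, and $U$ decays exponentially. Once $U\le1$, the rate is independent of the initial state. Gronwall's inequality on the initial interval gives (2).

The table in [3] prints system E with $h=1-4xy$ in place of Sprott's $1-4x$. The same coupling works for that version. There $m=-4(Y^2+XP)$. If $u$ is the bounded solution of $u-\dot u=X$, then $XP\simeq2XYu\simeq(Y+X^2)u^2$. Since $Y(t)\ge-R\exp(t_0-t)$, we get $\int m\le C-4\int Y^2$, and the proof continues as before.

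### 3.4. System A

Add $-(\lambda+z/2)e_2$ to the second equation, with $\lambda>R/2$. Then

$$\dot e_1=e_2,\qquad\dot e_2=-e_1+Ye_3+(z/2-\lambda)e_2,\qquad\dot e_3=-2Ye_2-e_2^2.\tag{15}$$

The Liapunov function $V=e_1^2+e_2^2+e_3^2/2$ satisfies $\dot V=(Z-2\lambda)e_2^2\le0$.

Fix $T>4R$. If $V$ is constant and positive on an interval of length $T$, then $e_2=0$, both $e_1$ and $e_3$ are constant, and $e_1=Ye_3$. So $Y$ is constant. One of $\dot X=Y$ and $\dot Z=1-Y^2$ then has modulus above $1/2$, which is impossible in $\Lambda$.

Now write $\mathbf e=s\hat{\mathbf e}$, with $V(\hat{\mathbf e}(t_0))=1$ and $0\le s\le r$. The equations for $\hat{\mathbf e}$ extend continuously to $s=0$, and the preceding argument holds there too. By compactness, $V(t_0+T)\le\vartheta_rV(t_0)$ with $\vartheta_r<1$. Iterating, and using $\vartheta_1$ once $V\le1$, gives (2).

### 3.5. The remaining ten systems

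Here the only nonlinearity is a term $cx_j^2$ in equation $i$. We use the known observer construction [7,8]: replace the coefficient $p-2cX_j$ of [3] by $p-c(x_j+X_j)$. The error equation becomes exactly linear with constant coefficients. Table I lists the coefficients of its characteristic polynomial $s^3+a_1s^2+a_2s+a_3$. In every case $a_1>0$ and $a_1a_2>a_3>0$, so the Routh-Hurwitz conditions hold. This completes the proof of Theorem 2. ∎

## 4. Conclusions

For strict-feedback systems, the number and form of the nonlinearities do not limit one-term synchronization. A term coupling the first variable into the last equation can synchronize globally and exponentially exactly when the mean divergence is negative, with limiting rate $-\delta/n$. For Sprott's collection, the ten local one-term results of [3] become 19 global ones, under the stated condition for D and O.

The price is a more elaborate coefficient, whose parameters depend on $\Lambda$ and may be large. For $n\ge4$, Lemma 1 proves that the periodic function exists but gives no formula. We assume identical systems and a noise-free signal. We have not proved that the numerically observed attractors of D and O lie in the regions described in Section 3.1.

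## References

[1] Pecora LM, Carroll TL. Synchronization in chaotic systems. Phys Rev Lett 1990;64:821-824.

[2] Jackson EA, Grosu I. An open-plus-closed-loop (OPCL) control of complex dynamic systems. Physica D 1995;85:1-9.

[3] Lerescu AI, Constandache N, Oancea S, Grosu I. Collection of master-slave synchronized chaotic systems. Chaos, Solitons & Fractals 2004;22:599-604.

[4] Sprott JC. Some simple chaotic flows. Phys Rev E 1994;50:R647-R650.

[5] Daszkiewicz M. Chaos synchronization of identical Sprott systems by active control. arXiv:1707.08595.

[6] Chen S, Wang F, Wang C. Synchronizing strict-feedback and general strict-feedback chaotic systems via a single controller. Chaos, Solitons & Fractals 2004;20:235-243.

[7] Nijmeijer H, Mareels IMY. An observer looks at synchronization. IEEE Trans Circuits Syst I 1997;44:882-890.

[8] Grassi G, Mascolo S. Nonlinear observer design to synchronize hyperchaotic systems via a scalar signal. IEEE Trans Circuits Syst I 1997;44:1011-1014.

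[9] Gauthier JP, Hammouri H, Othman S. A simple observer for nonlinear systems: applications to bioreactors. IEEE Trans Autom Control 1992;37:875-880.

[10] Bellman R, Bentsman J, Meerkov SM. On vibrational stabilizability of nonlinear systems. J Optim Theory Appl 1985;46:421-430.

[11] Brockett RW. A stabilization problem. In: Open Problems in Mathematical Systems and Control Theory. London: Springer, 1999.

[12] Leonov GA. The Brockett stabilization problem. Autom Remote Control 2001;62:847-849.

[13] Moreau L, Aeyels D. Periodic output feedback stabilization of single-input single-output continuous-time systems with odd relative degree. Syst Control Lett 2004;51:395-406.

[14] Astakhov V, Shabunin A, Anishchenko V. Synchronization of self-oscillations by parametric excitation. Int J Bifurcation Chaos 1998;8:1605-1612.

[15] Katz NM. Exponential Sums and Differential Equations. Princeton: Princeton Univ Press, 1990.

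[16] Jurdjevic V. Geometric Control Theory. Cambridge: Cambridge Univ Press, 1997, Chapter 3.

[17] San Martin LAB, Tonelli PA. Semigroup actions on homogeneous spaces. Semigroup Forum 1995;50:59-88.

[18] dos Santos AL, San Martin LAB. A method to find generators of a semi-simple Lie group via the topology of its flag manifolds. arXiv:1504.07271.

[19] Bonnard B, Jurdjevic V, Kupka I, Sallet G. Transitivity of families of invariant vector fields on the semidirect products of Lie groups. Trans Amer Math Soc 1982;271:525-535.

## Table I

The slave is the listed system with the coupling term added to equation $i$. Here $e_1=x-X$, $e_2=y-Y$, $e_3=z-Z$ and $Q=\frac15\omega^3\cos\omega t$.

| System | $(\dot x,\ \dot y,\ \dot z)$ | $i$ | Coupling term | Parameters, or $(a_1,a_2,a_3)$ |
|---|---|---|---|---|
| A | $y,\ -x+yz,\ 1-y^2$ | 2 | $-(\lambda+z/2)e_2$ | $\lambda>R/2$ |
| B | $yz,\ x-y,\ 1-xy$ | 1 | $-\lambda(\lambda^2+z^2+e_1^2)e_1$ | $\lambda$ large |
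| C | $yz,\ x-y,\ 1-x^2$ | 1 | $-\lambda(\lambda^2+z^2+e_1^2)e_1$ | $\lambda$ large |
| D | $-y,\ x+z,\ xz+3y^2$ | 3 | $-\big(Q+z+\frac{3y^2e_1}{\eta^2+e_1^2}\big)e_1$ | $\eta$ small, then $\omega$ large |
| E | $yz,\ x^2-y,\ 1-4x$ | 1 | $-\lambda(\lambda^2+z^2+e_1^2)e_1$ | $\lambda$ large |
| F | $y+z,\ -x+0.5y,\ x^2-z$ | 3 | $-(1+x+X)e_1$ | $(0.5,\ 1.5,\ 0.5)$ |
| G | $0.4x+z,\ xz-y,\ -x+y$ | 2 | $(Q-z)e_1$ | $\omega$ large |
| H | $-y+z^2,\ x+0.5y,\ x-z$ | 1 | $-(1+z+Z)e_3$ | $(0.5,\ 1.5,\ 0.5)$ |
| I | $-0.2y,\ x+z,\ x+y^2-z$ | 3 | $-(1+y+Y)e_2$ | $(1,\ 1.2,\ 0.4)$ |
| J | $2z,\ -2y+z,\ -x+y+y^2$ | 3 | $-(2+y+Y)e_2$ | $(2,\ 3,\ 4)$ |
| K | $xy-z,\ x-y,\ x+0.3z$ | 1 | $ke_2$, with $k$ from (12) | $\beta<1$ near 1, then $\omega$ large |
| L | $y+3.9z,\ 0.9x^2-y,\ 1-x$ | 2 | $-(1+0.9x+0.9X)e_1$ | $(1,\ 4.9,\ 3.9)$ |
| M | $-z,\ -x^2-y,\ 1.7+1.7x+y$ | 2 | $(x+X-1)e_1$ | $(1,\ 1.7,\ 0.7)$ |
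| N | $-2y,\ x+z^2,\ 1+y-2z$ | 2 | $-(1+z+Z)e_3$ | $(2,\ 3,\ 4)$ |
| O | $y,\ x-z,\ x+xz+2.7y$ | 3 | $-(Q+z)e_1$ | $\omega$ large |
| P | $2.7y+z,\ -x+y^2,\ x+y$ | 2 | $-(0.5+y+Y)e_2$ | $(0.5,\ 1.7,\ 0.5)$ |
| Q | $-z,\ x-y,\ 3.1x+y^2+0.5z$ | 3 | $-(2+y+Y)e_2$ | $(0.5,\ 2.6,\ 1.1)$ |
| R | $0.9-y,\ 0.4+z,\ xy-z$ | 3 | $-(Q+y)e_1$ | $\omega$ large |
| S | $-x-4y,\ x+z^2,\ 1+x$ | 2 | $(0.5-z-Z)e_3$ | $(1,\ 4,\ 2)$ |
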